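\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\setenumerate[1]{label=(\roman*),font=\normalfont}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ttu}{\mathtt{u}}
\newcommand{\ttT}{\mathtt{T}}
\newcommand{\diff}{\,\mathrm{d}}
\DeclareMathOperator{\haut}{ht}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the height asymptotics for weighted recursive trees
with sub-polynomial total weight}
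\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a weighted recursive tree, each new vertex selects its parent with
probability proportional to a prescribed weight. Pain and S\'enizergues found
the almost sure behavior of the height in several regimes where the total
weight grows more slowly than any power of the number of vertices. We give a
short proof of both of their theorems, under weaker assumptions. The proof
follows the weighted height profile over long blocks of time. A single martingale
variance bound replaces the many-to-two lemma and the estimates on conditioned
random walks.
\end{abstract}

\section{Introduction}

The height of a weighted recursive tree (WRT) is sensitive to the growth of its
total weight. For polynomial growth, it is of logarithmic order \cite{S21} and
has the same type of correction term as the maximum of a branching random walk
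\cite{PS22}. For slower growth, Pain and S\'enizergues \cite{PS24} discovered a
range of different behaviors. This paper gives an elementary derivation of
their results. References to statements of \cite{PS24} use the numbering of the
arXiv version.

\subsection{Presentation of the model}

\paragraph{Definition of WRTs.}
The model is due to Borovkov and Vatutin \cite{BV06}. Fix non-negative weights
$(w_n)_{n\geq1}$ with $w_1>0$ and put $W_n\coloneqq w_1+\dots+w_n$. The tree
$\ttT_1$ consists of a root $\ttu_1$. For $n\geq2$, we get $\ttT_n$ from
$\ttT_{n-1}$ by attaching a vertex $\ttu_n$ to $\ttu_i$, $i<n$, with probability
$w_i/W_{n-1}$, independently of the past. The height $\haut(\ttu)$ of a vertex
is its distance to the root, and $\haut(\ttT_n)$ is the largest height in
$\ttT_n$. All assumptions concern the sequences
\[
q_n\coloneqq\frac{w_n}{W_n},\qquad
a_n\coloneqq\sum_{i=1}^n q_i,\qquad
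\sigma_n\coloneqq\sum_{i>n}q_i^2 .
\]
As in \cite{PS24}, we refer to $a_n$ as the variance: when it diverges and
$q_n\to0$, it is equivalent to the variance of $\haut(\ttu_n)$.

\paragraph{Objective of the paper.}
We prove Theorems~\ref{thm:log} and~\ref{thm:quick} below. They have the same
conclusions as Theorems~1.1 and~1.4 of \cite{PS24}, and Appendix~\ref{app}
checks that their assumptions follow from those made there. No result on WRTs is
used without proof. Apart from textbook facts, the one outside ingredient is Le
Cam's inequality, recalled in Section~\ref{sec:def}.

\paragraph{Notation.}
We write $\N=\{0,1,2,\dots\}$ and let $\cF_n$ be the $\sigma$-field generated by
$\ttT_1,\dots,\ttT_n$. The integral of $f$ against a measure $\nu$ is denoted
by $\nu(f)$.

\subsection{Variance varying like powers of \texorpdfstring{$\log n$}{log n}}

In the first regime, we are given $\alpha>0$ and a differentiable function
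$L\colon[1,\infty)\to(0,\infty)$ such that $xL'(x)/L(x)\to0$ as $x\to\infty$. We
suppose that, for some $A\in\R$ and $\delta>0$,
\begin{equation}\label{eq:H1}
a_n=A+\int_1^{\log n}x^{-\alpha}L(x)\diff x+O\big((\log n)^{1-\alpha-\delta}\big)
\qquad\text{and}\qquad \sigma_n=O(1/n).
\end{equation}

\begin{theorem}\label{thm:log}
Under \eqref{eq:H1}, almost surely as $n\to\infty$,
\begin{equation}\label{eq:closed}
\haut(\ttT_n)=\frac{\log n}
{\alpha\log\log n-\log L(\log n)-\log\log\log n-1-\alpha-\log\alpha+o(1)} .
\end{equation}
Equivalently,
\begin{multline}\label{eq:series}
\haut(\ttT_n)=\frac{\log n}{\alpha\log\log n}
+\frac{\log n}{(\alpha\log\log n)^2}\Bigg(1+\alpha+\log\alpha+o(1)\\
+\sum_{k\geq0}\Big(\frac{\log L(\log n)}{\alpha\log\log n}\Big)^k
\big[\log L(\log n)+(k+1)\log\log\log n\big]\Bigg).
\end{multline}
\end{theorem}

\paragraph{Example.}
For $w_n=1/n$ we have $a_n=A+\log\log n+O(1/\log n)$ and $\sigma_n\leq1/n$.
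The theorem applies with $\alpha=\delta=1$ and $L=1$, and gives
$\haut(\ttT_n)=\log n/(\log\log n-\log\log\log n-2+o(1))$.

\subsection{Quickly converging variance}

In the second regime, $a_n$ has a finite limit $a_\infty$ and
$b_n\coloneqq a_\infty-a_n$ is positive. We suppose that, for some $\alpha>1$
and $\beta>0$,
\begin{equation}\label{eq:H2}
\log b_n\sim-(\alpha-1)(\log n)^\beta
\qquad\text{and}\qquad
\frac{\sigma_n}{b_n^2}\leq
\begin{cases}
n^{-1+o(1)}&\text{if }\beta\leq1,\\
O(n^{-\varepsilon})\text{ for some }\varepsilon>0&\text{if }\beta>1.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:quick}
Under \eqref{eq:H2}, the following holds almost surely as $n\to\infty$.
\begin{enumerate}
\item If $\beta<1$, then
$\haut(\ttT_n)\sim\dfrac{(\log n)^{1-\beta}}{(\alpha-1)(1-\beta)}$.
\item If $\beta=1$, then $\haut(\ttT_n)\sim\dfrac{\log\log n}{\log\alpha}$.
\item If $\beta>1$, then $\haut(\ttT_n)\sim\dfrac{\log\log\log n}{\log\beta}$.
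\end{enumerate}
\end{theorem}

\paragraph{Example.}
For $w_n=n^{-\alpha}$ with $\alpha>1$, the sequences $b_n$ and $\sigma_n$ are of
order $n^{1-\alpha}$ and $n^{1-2\alpha}$, so case (ii) applies.

\subsection{Link with earlier work}

The proof in \cite{PS24} divides time into intervals in each of which the height
should increase by one, and studies the vertices whose ancestors stay below the
resulting barrier. Its lower bound is a second moment computation over whole
ancestral lines. It uses a many-to-two lemma, a change of measure for pairs of
walks and an auxiliary tree. For the first regime it also uses a local estimate
and an invariance principle for walks conditioned to stay negative.

Our lower bound avoids these tools. We let the height increase by many units in
one block of time and use only the proportion of the weight that has kept pace.
Lemma~\ref{lem:block} shows that, over one block, this proportion is unlikely to
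be multiplied by less than half of a Poisson probability. No constraint is
imposed inside a block, so there is no barrier probability to estimate. Long
blocks also remove the need for fine expansions of the increments of $a_n$,
which explains the weaker assumptions.

Several of the ideas have antecedents. Our upper bound rests on the same idea as
\cite[Section~3]{PS24}, a barrier combined with increasing exponential tilts,
which comes from time-inhomogeneous branching random walks \cite{M15}. We
implement it with the Laplace transform of the weighted profile, studied in
\cite{S21}. The description of heights by independent Bernoulli variables, which
lies behind Lemma~\ref{lem:step}, can be found in \cite{MU19}. Selecting the
leading particles at the ends of long time intervals is a classical device for
branching processes, see \cite{B76}. For WRTs, a greedy construction that follows
one vertex, one generation at a time, appears in \cite[Section~A.2]{PS24}, where
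it yields the first order only. Finally, starting the lower bound at a late time
plays the role of the auxiliary tree of \cite{PS22,PS24}.

\subsection{Organization of the paper}

Section~\ref{sec:def} contains the recursion satisfied by the weighted profile.
Sections~\ref{sec:upper} and~\ref{sec:lower} deduce from it an upper and a lower
criterion, valid for arbitrary weights. Section~\ref{sec:appl} applies them to
prove the two theorems. Appendix~\ref{app} compares our assumptions with those
of \cite{PS24}.

\section{Definitions and a one-step lemma}\label{sec:def}

\subsection{Some definitions}

\paragraph{Blocks.}
Both criteria involve integers $1\leq n_0<n_1<\cdots$ and $0=K_0<K_1<\cdots$,
where $K_r$ is the height we aim for at time $n_r$. For $r\geq1$, set
\[
k_r\coloneqq K_r-K_{r-1},\qquad
\Delta_r\coloneqq a_{n_r}-a_{n_{r-1}},\qquad
p_r\coloneqq e^{-\Delta_r}\frac{\Delta_r^{k_r}}{k_r!}.
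\]
We always assume $\Delta_r>0$, so that $0<p_r<1$.

\paragraph{Poisson approximation.}
Let $(B_j)_{j\geq2}$ be independent Bernoulli variables with parameters $q_j$.
Le Cam's inequality \cite{LC60,St94} states that the total variation distance
between a sum of independent Bernoulli variables and the Poisson law with the
same mean is at most the sum of the squared parameters. In particular,
\begin{equation}\label{eq:lecam}
\P\big(B_{n_{r-1}+1}+\dots+B_{n_r}\geq k_r\big)\geq p_r-\sigma_{n_{r-1}}.
\end{equation}

\paragraph{Weighted profiles.}
Fix $m\geq1$ and color red a set of vertices of $\ttT_m$, chosen in an
$\cF_m$-measurable way. Each later vertex is red exactly when its parent is. For
$j\geq m$, define the measures on $\N$
\[
\mu_j\coloneqq\sum_{i\leq j}\frac{w_i}{W_j}\,\delta_{\haut(\ttu_i)},
\qquad
\nu_j\coloneqq\sum_{i\leq j,\ \ttu_i\text{ red}}\frac{w_i}{W_j}\,\delta_{\haut(\ttu_i)} .
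\]
They coincide when all the vertices of $\ttT_m$ are red.

\subsection{One-step lemma}

For $f\colon\N\to\R$ and $j>m$, put
\[
P_jf(t)\coloneqq(1-q_j)f(t)+q_jf(t+1),\qquad
\xi_j(f)\coloneqq\1_{\{\ttu_j\text{ red}\}}\,f(\haut(\ttu_j)).
\]

\begin{lemma}\label{lem:step}
For $j>m$, we have $\E[\xi_j(f)\mid\cF_{j-1}]=\nu_{j-1}(f(\cdot+1))$ and
\[
\nu_j(f)=\nu_{j-1}(P_jf)+q_j\big(\xi_j(f)-\E[\xi_j(f)\mid\cF_{j-1}]\big).
\]
\end{lemma}

\begin{proof}
The first identity restates the attachment rule. Since $W_{j-1}/W_j=1-q_j$, we
have $\nu_j(f)=(1-q_j)\nu_{j-1}(f)+q_j\xi_j(f)$, and the second identity
follows.
\end{proof}

\section{Upper bound for the height}\label{sec:upper}

\subsection{Strategy}

In block $r$, we follow the exponential moment of $\mu_j$ with base $z_r$. As
long as the tree has stayed below the target heights, all the exponents are
non-positive at the end of a block. We may then increase the base at no cost.

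\subsection{General criterion for the upper bound}

\begin{proposition}\label{prop:upper}
Let $1<z_1\leq z_2\leq\cdots$ and
\[
U_r\coloneqq n_r\prod_{s=1}^r e^{z_s\Delta_s}z_s^{-k_s}.
\]
If $\sum_rU_r<\infty$, then $\sup_r(\haut(\ttT_{n_r})-K_r)<\infty$ almost surely.
\end{proposition}

\begin{proof}
Fix an integer $N\geq n_0$ and let $G_r$ be the event that
$\haut(\ttT_{n_s})\leq K_s+N$ for all $s\leq r$. The event $G_0$ always holds.
For $r\geq1$ and $n_{r-1}\leq j\leq n_r$, set
\[
Z_{r,j}\coloneqq\1_{G_{r-1}}\sum_{t\geq0}\mu_j(\{t\})\,z_r^{\,t-K_r-N}.
\]
Lemma~\ref{lem:step}, with all vertices red, gives
$\E Z_{r,j}=(1+(z_r-1)q_j)\,\E Z_{r,j-1}$ for $n_{r-1}<j\leq n_r$. Hence
\[
\E Z_{r,j}\leq\E Z_{r,n_r}\leq e^{z_r\Delta_r}\,\E Z_{r,n_{r-1}}.
\]
On $G_{r-1}$, the measure $\mu_{n_{r-1}}$ is carried by heights
$t\leq K_{r-1}+N$. Since $z_r\geq z_{r-1}$, it follows that
$Z_{r,n_{r-1}}\leq z_r^{-k_r}Z_{r-1,n_{r-1}}$ for $r\geq2$. We also have
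$Z_{1,n_0}\leq z_1^{-k_1}z_1^{n_0-N}$. By induction,
\[
n_r\,\E Z_{r,n_r}\leq z_1^{n_0-N}U_r .
\]
On $G_{r-1}\setminus G_r$, some vertex $\ttu_j$ with $n_{r-1}<j\leq n_r$ has a
parent of height at least $K_r+N$. Therefore
\[
\P(G_{r-1}\setminus G_r)
\leq\sum_{j=n_{r-1}+1}^{n_r}\E\big[\1_{G_{r-1}}\,\mu_{j-1}([K_r+N,\infty))\big]
\leq\sum_{j=n_{r-1}+1}^{n_r}\E Z_{r,j-1}
\leq z_1^{n_0-N}U_r .
\]
Thus $\sup_r(\haut(\ttT_{n_r})-K_r)>N$ has probability at most
$z_1^{n_0-N}\sum_rU_r$, which tends to $0$ as $N\to\infty$.
\end{proof}

\section{Lower bound for the height}\label{sec:lower}

\subsection{Strategy}

Let $Y_n(h)\coloneqq\mu_n([h,\infty))$ be the proportion of the weight of
$\ttT_n$ carried by vertices of height at least $h$. If $Y_n(h)>0$, then
$\haut(\ttT_n)\geq h$. Suppose that a proportion $y$ of the weight has reached
its target at the start of block $r$. By \eqref{eq:lecam}, we expect a proportion
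of about $yp_r$, or more, to reach the next target. We show that the variance
involved is at most $y\sigma_{n_{r-1}}$, however large $k_r$ may be, and then
iterate.

\subsection{Variance estimate}

\begin{lemma}\label{lem:block}
Let $r\geq1$, $h\in\N$ and $y\coloneqq Y_{n_{r-1}}(h)$. On the event $\{y>0\}$,
\[
\P\Big(Y_{n_r}(h+k_r)<\frac{yp_r}{2}\,\Big|\,\cF_{n_{r-1}}\Big)
\leq\frac{16\,\sigma_{n_{r-1}}}{y\,p_r^2}.
\]
\end{lemma}

\begin{proof}
Write $m=n_{r-1}$, $n=n_r$, $k=k_r$, $p=p_r$, and work conditionally on $\cF_m$.
We may assume $\sigma_m\leq p/4$, since otherwise the bound exceeds $1$. Color
red the vertices of $\ttT_m$ of height at least $h$. Lemma~\ref{lem:step} with
$f=1$ shows that the total mass $\nu_j(1)$ is a martingale started from $y$.
Consequently,
\begin{equation}\label{eq:red}
\P(\ttu_j\text{ is red})=\E[\nu_{j-1}(1)]=y\qquad\text{for all }j>m.
\end{equation}
For $m\leq j\leq n$, define
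\[
f_j(t)\coloneqq\P(t+B_{j+1}+\dots+B_n\geq h+k),\qquad M_j\coloneqq\nu_j(f_j).
\]
Then $f_{j-1}=P_jf_j$, so by Lemma~\ref{lem:step}, $(M_j)$ is a martingale with
increments
\[
M_j-M_{j-1}=q_j\big(\xi_j(f_j)-\E[\xi_j(f_j)\mid\cF_{j-1}]\big).
\]
As $0\leq\xi_j(f_j)\leq\1_{\{\ttu_j\text{ red}\}}$, the orthogonality of the
increments and \eqref{eq:red} give
\[
\Var(M_n)\leq\sum_{j=m+1}^nq_j^2\,\E[\xi_j(f_j)^2]\leq y\,\sigma_m .
\]
The measure $\nu_m$ has mass $y$ and is carried by $[h,\infty)$, so
\eqref{eq:lecam} yields $\E M_n=M_m\geq y(p-\sigma_m)\geq3yp/4$. On the other
hand, $M_n=\nu_n([h+k,\infty))\leq Y_n(h+k)$. By Chebyshev's inequality, the
probability in the statement is at most $y\sigma_m/(yp/4)^2$.
\end{proof}

\subsection{General criterion for the lower bound}

\begin{proposition}\label{prop:lower}
Let
\[
V_r\coloneqq\frac{2^r\,\sigma_{n_{r-1}}}{p_1\cdots p_{r-1}\,p_r^2}.
\]
If $\sum_rV_r<\infty$, then $\inf_r(\haut(\ttT_{n_r})-K_r)>-\infty$ almost surely.
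\end{proposition}

\begin{proof}
Fix $R\geq1$. For $r\geq R$, set $y_r\coloneqq\prod_{s=R+1}^r(p_s/2)$ and
$E_r\coloneqq\{Y_{n_r}(K_r-K_R)\geq y_r\}$. The event $E_R$ always holds, since
$Y_{n_R}(0)=1=y_R$. For $r>R$, Lemma~\ref{lem:block} with $h=K_{r-1}-K_R$ gives
\[
\P(E_{r-1}\setminus E_r)\leq\frac{16\,\sigma_{n_{r-1}}}{y_{r-1}\,p_r^2}\leq16V_r .
\]
So with probability at least $1-16\sum_{r>R}V_r$, all the events $E_r$ hold, and
then $\haut(\ttT_{n_r})\geq K_r-K_R$ for every $r\geq R$. It remains to let
$R\to\infty$.
\end{proof}

\section{Application to different regimes for the weight sequence}\label{sec:appl}

\subsection{Strategy}

We always take $n_r=\lfloor e^{x_r}\rfloor$ for an explicit sequence
$x_r\to\infty$, so that $\log n_r=x_r+o(1)$. We choose $z_r$ so that
$\log(e^{z_r\Delta_r}z_r^{-k_r})$ and $\log p_r$ have the same asymptotics. Each
criterion then amounts to comparing $x_r$ with $-\log(p_1\cdots p_r)$, and a
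small change of parameter takes us from one criterion to the other.

The requirements on the sequences need only be checked for large $r$. Indeed,
discarding initial terms and re-indexing changes $K_r$ by an additive constant
and $U_r$, $V_r$ by constant factors. To pass from the times $n_r$ to all times,
we use
\begin{equation}\label{eq:gaps}
\haut(\ttT_{n_{r-1}})\leq\haut(\ttT_n)\leq\haut(\ttT_{n_r})
\quad\text{and}\quad x_{r-1}<\log n\leq x_r
\qquad\text{for }n_{r-1}<n\leq n_r .
\end{equation}

\subsection{Variance varying like powers of \texorpdfstring{$\log n$}{log n}}

We use the following consequence of the mean value theorem. If $x\phi'(x)$ has a
finite limit $\ell$ as $x\to\infty$, then $\phi(x)=(\ell+o(1))\log x$, and
$\phi(x)-\phi(y)\to0$ whenever $x,y\to\infty$ with $x/y\to1$. This applies to
$\log L$, with $\ell=0$, and to
\[
g(x)\coloneqq\log\frac{x^\alpha}{\alpha L(x)\log x}
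=\alpha\log x-\log L(x)-\log\log x-\log\alpha,
\]
with $\ell=\alpha$. In particular, $g$ is eventually increasing and
$g(x)\sim\alpha\log x$.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
For $\eta\in\R$ and large $x$, let $D(x)\coloneqq g(x)-1-\alpha+\eta$ and
$F_\eta(x)\coloneqq x/D(x)$. Then
\begin{equation}\label{eq:derivative}
\frac1{F_\eta'(x)}=\frac{D(x)^2}{D(x)-xg'(x)}=D(x)+\alpha+o(1)=g(x)-1+\eta+o(1).
\end{equation}
Fix $\eta\neq0$, put $c\coloneqq1+1/\delta$, and choose
\[
x_r\coloneqq r^c,\qquad K_r\coloneqq\lfloor F_\eta(x_r)\rfloor,\qquad
z_r\coloneqq e^{g(x_r)} .
\]
The sequence $z_r$ is eventually increasing and tends to infinity. We write
$d_r\coloneqq x_r-x_{r-1}\sim c\,x_r^{1-1/c}$.

\medskip\noindent\emph{Estimates for one block.}
By \eqref{eq:derivative} and the mean value theorem,
$d_r=(k_r+O(1))(g(x_r)-1+\eta+o(1))$. Thus $k_r\sim d_r/(\alpha\log x_r)$. This
is much larger than $g(x_r)=O(\log r)$, so
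\begin{equation}\label{eq:dr}
d_r=k_r\big(g(x_r)-1+\eta+o(1)\big).
\end{equation}
The integral of $x^{-\alpha}L(x)$ between $\log n_{r-1}$ and $\log n_r$ is
equivalent to $d_rx_r^{-\alpha}L(x_r)=x_r^{1-\alpha-1/c+o(1)}$. Since
$1/c<\delta$, it dominates the error term in \eqref{eq:H1}. Hence
$\Delta_r\sim d_rx_r^{-\alpha}L(x_r)$, that is,
\[
z_r\Delta_r\sim\frac{d_r}{\alpha\log x_r}\sim k_r .
\]
In particular $\Delta_r=o(k_r)$. With Stirling's formula
$\log k!=k\log k-k+o(k)$, we find that both $\log(e^{z_r\Delta_r}z_r^{-k_r})$ and
$\log p_r$ are of the form
\begin{equation}\label{eq:cost}
k_r\big(1-g(x_r)+o(1)\big)=-d_r+(\eta+o(1))\,k_r ,
\end{equation}
where the equality comes from \eqref{eq:dr}. The sum of \eqref{eq:cost} over the
blocks up to $r$ is $-x_r+(\eta+o(1))K_r$. Note also that
$K_r\sim r^c/(\alpha c\log r)$, so $r+d_r=o(K_r)$.

\medskip\noindent\emph{Upper bound.}
We get $\log U_r=(\eta+o(1))K_r$. If $\eta<0$, Proposition~\ref{prop:upper}
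gives $\haut(\ttT_{n_r})\leq K_r+O(1)$ almost surely.

\medskip\noindent\emph{Lower bound.}
We have $\log\sigma_{n_{r-1}}\leq-x_r+O(d_r)$ by \eqref{eq:H1} and
$\log p_r=O(d_r)$ by \eqref{eq:cost}. Therefore
$\log V_r\leq-(\eta+o(1))K_r$. If $\eta>0$, Proposition~\ref{prop:lower} gives
$\haut(\ttT_{n_r})\geq K_r-O(1)$ almost surely.

\medskip\noindent\emph{Conclusion.}
Let $n_{r-1}<n\leq n_r$ and $x=\log n$. Since $F_\eta$ is eventually increasing
and $k_r=o(x/(\log x)^2)$, both $K_{r-1}$ and $K_r$ are of the form
\[
F_\eta(x)+O(k_r)=F_0(x)-(\eta+o(1))\frac{x}{(\alpha\log x)^2}.
\]
Using \eqref{eq:gaps} and letting $\eta\to0$ from each side along a sequence, we
obtain that almost surely $\haut(\ttT_n)=F_0(x)+o(x/(\log x)^2)$. This is
\eqref{eq:closed}.

To get \eqref{eq:series}, put $u\coloneqq\log L(x)/(\alpha\log x)$, which tends
to $0$, and $C\coloneqq1+\alpha+\log\alpha$. Then
\begin{align*}
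F_0(x)&=\frac{x}{(1-u)\alpha\log x-\log\log x-C}\\
&=\frac{x}{(1-u)\alpha\log x}+\frac{x(\log\log x+C)}{(1-u)^2(\alpha\log x)^2}
+O\Big(\frac{x(\log\log x)^2}{(\log x)^3}\Big)\\
&=\frac{x}{\alpha\log x}+\frac{x}{(\alpha\log x)^2}
\Big(\frac{\log L(x)}{1-u}+\frac{\log\log x}{(1-u)^2}+C+o(1)\Big).
\end{align*}
Expanding $(1-u)^{-1}=\sum_{k\geq0}u^k$ and $(1-u)^{-2}=\sum_{k\geq0}(k+1)u^k$
finishes the proof.
\end{proof}

\subsection{Quickly converging variance}

\begin{proof}[Proof of Theorem~\ref{thm:quick}]
Write $\gamma\coloneqq\alpha-1$ and fix $\theta>1$. In each of the three cases,
our choices will satisfy $x_r\geq\theta x_{r-1}$ for large $r$, and
$\log k_r=o(x_{r-1}^\beta)$. By \eqref{eq:H2}, we then have
$b_{n_r}/b_{n_{r-1}}\to0$, so that $\Delta_r\sim b_{n_{r-1}}$. Take
$z_r\coloneqq1/b_{n_{r-1}}$, which is non-decreasing, tends to infinity and
satisfies $z_r\Delta_r\leq1$. Since $\log k_r!\leq k_r\log k_r$,
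\[
\log\big(e^{z_r\Delta_r}z_r^{-k_r}\big)\sim\log p_r\sim-\gamma k_rx_{r-1}^\beta .
\]
Setting $S_r\coloneqq\gamma\sum_{s\leq r}k_sx_{s-1}^\beta$ and noting that
$r=o(S_{r-1})$, we get
\begin{equation}\label{eq:UV}
\log U_r=x_r-(1+o(1))S_r,\qquad
\log V_r=\log\frac{\sigma_{n_{r-1}}}{p_r^2}+(1+o(1))S_{r-1}.
\end{equation}
When $k_r=1$, we also have $p_r\sim b_{n_{r-1}}$.

\medskip\noindent\emph{Case $\beta<1$.}
Take $x_r=\theta^r$ and $k_r=\lceil\kappa x_{r-1}^{1-\beta}/\gamma\rceil$ with
$\kappa>0$. Then
\[
\log p_r\sim-\kappa x_{r-1},\qquad S_r\sim\frac{\kappa x_r}{\theta-1},\qquad
K_r\sim\frac{\kappa\,x_r^{1-\beta}}{\gamma(\theta^{1-\beta}-1)} .
\]
For $\kappa=\theta(\theta-1)$, \eqref{eq:UV} gives $\log U_r\sim-(\theta-1)x_r$,
so Proposition~\ref{prop:upper} applies. For $\kappa=(\theta-1)/\theta^2$, we use
$\log\sigma_{n_{r-1}}\leq-(1+o(1))x_{r-1}$ to get
\[
\log V_r\leq\Big(-1+2\kappa+\frac{\kappa}{\theta-1}+o(1)\Big)x_{r-1}
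=-\big((1-1/\theta)^2+o(1)\big)x_{r-1},
\]
so Proposition~\ref{prop:lower} applies. By \eqref{eq:gaps}, almost surely all
the limit points of $\haut(\ttT_n)/(\log n)^{1-\beta}$ lie between
\[
\frac{\theta^{\beta-3}(\theta-1)}{\gamma(\theta^{1-\beta}-1)}
\qquad\text{and}\qquad
\frac{\theta^{2-\beta}(\theta-1)}{\gamma(\theta^{1-\beta}-1)} .
\]
Both bounds tend to $1/(\gamma(1-\beta))$ as $\theta\downarrow1$.

\medskip\noindent\emph{Case $\beta=1$.}
Take $x_r=\theta^r$ and $k_r=1$, so that $S_r\sim\gamma x_r/(\theta-1)$. By
\eqref{eq:UV} and \eqref{eq:H2},
\[
\log U_r=\Big(\frac{\theta-\alpha}{\theta-1}+o(1)\Big)x_r,\qquad
\log V_r\leq\Big(\frac{\alpha-\theta}{\theta-1}+o(1)\Big)x_{r-1}.
\]
Proposition~\ref{prop:upper} applies if $\theta<\alpha$, and
Proposition~\ref{prop:lower} applies if $\theta>\alpha$. In \eqref{eq:gaps} we
have $K_r=r=\log\log n/\log\theta+O(1)$, and we conclude by letting
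$\theta\to\alpha$ from each side.

\medskip\noindent\emph{Case $\beta>1$.}
Take $x_r=\exp(\theta^r)$ and $k_r=1$, so that
$S_r\sim\gamma x_{r-1}^\beta=\gamma x_r^{\beta/\theta}$. If $\theta<\beta$, then
$\log U_r\sim-S_r$ and Proposition~\ref{prop:upper} applies. If $\theta>\beta$,
then $S_{r-1}=o(x_{r-1})$, so \eqref{eq:UV} and \eqref{eq:H2} give
$\log V_r\leq-(\varepsilon+o(1))x_{r-1}$, and Proposition~\ref{prop:lower}
applies. In \eqref{eq:gaps} we now have
$K_r=r=\log\log\log n/\log\theta+O(1)$, and we conclude by letting
$\theta\to\beta$ from each side.
\end{proof}

\appendix

\section{Comparison of the assumptions}\label{app}

\paragraph{First regime.}
In \cite[Theorem~1.1]{PS24}, the function $L$ is twice differentiable, with
$x^iL^{(i)}(x)/L(x)\to0$ for $i=1,2$. It is also assumed that
$\sum_{i\geq n}q_i^2=O(1/n)$ and
\[
a_n=\int_1^{\log n}x^{-\alpha}L(x)\diff x
+o\big((\log n)^{-1-\alpha}(\log\log n)^2L(\log n)\big).
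\]
As $L(x)=x^{o(1)}$, this implies \eqref{eq:H1} with $A=0$ and $\delta=1$.

\paragraph{Second regime.}
The assumptions of \cite[Theorem~1.4]{PS24} include
\begin{equation}\label{eq:original}
b_n\sim\exp\big(-(\alpha-1)(\log n)^\beta\big)\,J\big(\exp((\log n)^\beta)\big)
\end{equation}
for a slowly varying function $J$. When $\beta<1/2$, they also prescribe a rate
in \eqref{eq:original} and some smoothness of $J$. Every slowly varying function
satisfies $\log J(x)=o(\log x)$ \cite[Proposition~1.3.6]{BGT89}, so
\eqref{eq:original} implies the first half of \eqref{eq:H2}. The second half
follows from the bound imposed in \cite{PS24} on $\sum_{i\geq n}q_i^2$, which is
at least $\sigma_n$.
\begin{itemize}
\item If $\beta<1$, the bound is $O(1/n)$, while $b_n=n^{o(1)}$.
\item If $\beta=1$, the bound is $O(n^{1-2\alpha+\varepsilon})$ for every
$\varepsilon>0$, while $b_n^2=n^{2-2\alpha+o(1)}$.
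\item If $\beta>1$, the bound is $O(n^{-\varepsilon})$ times the square of the
right-hand side of \eqref{eq:original}, for some $\varepsilon>0$.
\end{itemize}

\end{document}
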